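# The loop space T-duality conjecture of Han and Mathai

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Mathai conjectured that a Hori formula identifies the exotic twisted equivariant de Rham complexes of the free loop spaces of T-dual circle bundles. We settle this for torus bundles of any rank. We construct the Hori integral over the whole loop group fibre. On a dense, homotopy equivalent subcomplex of Schwartz forms it is a chain isomorphism, satisfies inversion and Plancherel formulae, and exchanges momentum and winding. Below any bound on winding, momentum and oscillator level, it extends to an isomorphism of the full complexes in the conjecture. The bound cannot be removed.

## 1. Introduction

### 1.1. The conjecture and previous results

Let $Z,\hat Z\to X$ be T-dual circle bundles with connections $A,\hat A$ and fluxes $H,\hat H$. Let $(\mathcal L,\nabla)$ be the holonomy line bundle of the gerbe on the free loop space $LZ$, and let $K$ generate loop rotation. Write $\underline\alpha=\int_0^1\mathrm{ev}_t^*\alpha\,dt$ and $\kappa=2\pi i$. Han and Mathai [HM15] introduced the complex

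$$\big(\Omega^\bullet(LZ,\mathcal L)^{S^1}[[u,u^{-1}]],\ \nabla-u\iota_K+u^{-1}\kappa\underline H\big).\tag{1}$$

Their *loop space T-dual conjecture* [HM22, Introduction] says that a Hori formula, yet to be found, gives a degree shifting isomorphism between (1) and the corresponding complex for $\hat Z$. The following was known.

- On spacetime, the Hori formula is an isomorphism on invariant forms [BEM]. It extends to all Fourier modes [HM18] and to chiral de Rham complexes [LM].
- The cohomology of (1) localizes to the constant loops, so the two cohomologies are isomorphic [HM15]. The dualities for mapping spaces of tori and spheres [HM24, HM26] also go through localization.
- In [HM22] there are chain isomorphisms on the loops that have constant integral vertical speed and lie over loops with trivial holonomies. There $K$ and $\mathcal L$ are replaced by vertical versions.
- The strongest result on all of $LZ$ is the invertible chain map of [HM25]. It concerns a different complex: the forms are invariant under the loop group of the fibre, and $K$ and $\mathcal L$ are replaced by horizontal versions. Fibre integration there is contraction with one vector field.

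To my knowledge, neither an isomorphism of the complexes (1) nor an integral over the loop group fibre acting on them has been obtained before.

### 1.2. Results

We allow the fibre to be $\mathbb T=\mathbb R^r/\mathbb Z^r$ for any $r\ge1$. Put

$$C=\prod_j\Omega^j(LZ,\mathcal L),\qquad D=\nabla-\iota_K+\kappa\underline H .$$

Hats denote the same objects for $\hat Z$. Setting $u=1$ identifies each total degree of (1) with the even or odd part of $C^{S^1}$. So a rotation equivariant isomorphism $(C,D)\to(\hat C,\hat D)$ of parity $r$ gives a $u$-linear isomorphism of degree $r$ between the complexes (1).

Let $L_MZ$ be the space of loops $\ell$ for which $A(\dot\ell)$ is a trigonometric polynomial of degree at most $M$. These spaces are bundles over $LX$ with finite-dimensional fibres, and their union is dense in $LZ$. Let $\mathcal P:\mathcal L\to\hat{\mathcal L}$ be the holonomy of the Poincaré bundle (§2). The **Hori integral** is

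$$\mathcal T\omega=\lim_{M\to\infty}(M!)^r\int_{L_MZ\times_{LX}L\hat Z\,/\,L\hat Z}\mathcal P\,e^{-\kappa\,\underline{A\wedge\hat A}}\wedge\omega .\tag{2}$$

The factor $(M!)^r$ is the product of the rotation weights of the nonconstant modes being integrated.

Fix an inner product $g$ on $\mathbb R^r$, and use $g^{-1}$ on the dual side. In §4 we define the *Schwartz forms* $\mathcal S\subset C$. They decrease rapidly along the fibres, and all but finitely many of their modes are in the ground state determined by $g$.

**Theorem A (the Hori formula).**

1. $\mathcal S$ is dense in $C$ and is stable under $D$, rotations and $\Omega(LX)$. Its inclusion in $C$ is an equivariant chain homotopy equivalence.
2. The limit (2) exists on $\mathcal S$. It defines an equivariant $\Omega(LX)$-linear bijection $\mathcal T:\mathcal S\to\hat{\mathcal S}$ of parity $r$, and
$$\hat D\mathcal T=\mathcal TD,\qquad \hat{\mathcal T}\mathcal T=(-1)^{r(r-1)/2}(2\pi i)^r.$$
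3. $\mathcal T$ exchanges every Fourier mode of the momentum current with the same mode of the winding current, and likewise for their odd partners (§4.4).
4. Over each loop in $X$, the map $(2\pi)^{-r/2}\mathcal T$ preserves the fibrewise $L^2$ norm (§4.5).
5. Restriction to constant loops intertwines $\mathcal T$ with the classical Hori map, up to chain homotopy.

In §5 we define increasing subcomplexes $\mathcal S^{\le N}\subset\mathcal S$ by bounding winding, momentum and oscillator level. Their union is dense in $C$.

**Theorem B (the full complexes).** For every $N\geq0$ there is an equivariant $\Omega(LX)$-linear topological isomorphism $\Phi_N:C\to\hat C$ of parity $r$ with $\hat D\Phi_N=\Phi_ND$. It equals the Hori integral on $\mathcal S^{\le N}$ and is chain homotopic to it on $\mathcal S$. In particular, the complexes (1) of a T-dual pair are isomorphic, with degree shift $r$.

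**Theorem C (sharpness).** For any T-dual pair, no linear map $C^{S^1}\to\hat C^{S^1}$ with dense image carries the total winding operator to the total momentum operator. The Hori integral has no continuous extension to $C^{S^1}$.

Thus the conjectured isomorphism exists, and it can be taken to be the Hori integral below any prescribed bound. Above the bound it depends on choices. If the conjecture is read as also requiring the exchange of winding and momentum on all smooth forms, it is false, and Theorem A is the corrected statement.

**Sources of ideas.** The view of T-duality as a functional Fourier transform comes from physics [AAL, BHM]; see [FMS] for the self-duality of the loop group. We use the Gaussian forms of [MQ], the Fourier transform of forms as in [Ka], and localization as in [JP]. The last step of Theorem B is the Eilenberg swindle.

## 2. Setting

Throughout, $S^1=\mathbb R/\mathbb Z$, and $X$ is a nonempty second countable manifold without boundary.

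On a Fréchet manifold with a circle action generated by $K$, we write $\Omega=\prod_j\Omega^j$ for complex forms, graded by parity, and $\delta=d-\iota_K$. Brackets are graded commutators. A *plot* is a smooth map from an open subset of a Euclidean space. Smoothness of forms can be tested on plots. We give forms the topology of $C^\infty$ convergence on compact subsets of every plot.

Fibre integration is normalized by $\int\alpha\wedge\omega=\alpha\wedge\int\omega$ for $\alpha$ pulled back from the base. For rapidly decreasing integrands it commutes with pulled-back connections and with contraction by projectable vector fields. In particular it kills contractions by vertical fields.

A **T-dual pair** consists of:

- principal $\mathbb T$-bundles $Z,\hat Z\to X$ with connections $A,\hat A$ and curvatures $F,\hat F$;
- gerbes with connection on $Z,\hat Z$, with curvatures $H,\hat H$;
- on $Z\times_X\hat Z$, a connection-preserving isomorphism from the first gerbe, with its curving shifted by $A\wedge\hat A=\sum_jA^j\wedge\hat A^j$, to the second.

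Up to sign conventions, this is differential T-duality as in [W], whose additional Poincaré condition we do not need. Every topological T-duality has such a refinement [W, Theorem 1.2]. The Buscher rule $\hat B_\alpha=B_\alpha+A\wedge\hat A-d\theta_\alpha\wedge d\hat\theta_\alpha$ of [HM22, §1] is the local form of the isomorphism.

The definition gives $\hat H=H+d(A\wedge\hat A)$. Hence $H-A\wedge\hat F=\hat H-F\wedge\hat A$ is pulled back from $X$, and $H,\hat H$ are $\mathbb T$-invariant.

We use the following standard properties of transgression [Br, Ch. 6; HM15].

- The Hermitian line bundle $(\mathcal L,\nabla)$ is functorial in the gerbe and has curvature $\kappa\iota_K\underline H$.
- Rotation lifts to $\mathcal L$, preserves $\nabla$, and has generator $\nabla_K$. Thus $-D^2$ generates rotation on $C$.
- Over the constant loops, $(\mathcal L,\nabla)$ is canonically trivial.
- Shifting the curving by a 2-form $b$ replaces $\nabla$ by $\nabla-\kappa\iota_K\underline b$.

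The gerbe isomorphism therefore gives a rotation equivariant unitary map $\mathcal P:\mathcal L\to\hat{\mathcal L}$ over $LZ\times_{LX}L\hat Z$. It equals $1$ on constant loops, and

$$\hat\nabla\circ\mathcal P=\mathcal P\circ(\nabla-\kappa\sigma),\qquad \sigma=\iota_K\underline{A\wedge\hat A}.\tag{3}$$

Put $\mathcal K=\mathcal Pe^{-\kappa\underline{A\wedge\hat A}}$. Since $\delta\,\underline{A\wedge\hat A}=\underline{\hat H}-\underline H-\sigma$, we get

$$\hat D\circ\mathcal K=\mathcal K\circ D.\tag{4}$$

Exchanging $Z$ and $\hat Z$ replaces $\mathcal K$ by $\mathcal K^{-1}$. All statements below have duals obtained in this way.

## 3. The structure of the kernel

Let $V$ be the space of smooth maps $\phi:S^1\to\mathbb R^r$ of mean zero, with $L^2$ pairing $\langle\,,\rangle$. Let $V_N\subset V$ consist of the trigonometric polynomials of degree at most $N$, and let $\mathrm{pr}_N$ be the Fourier projection onto it.

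Put $Y=L_0Z$, and let $w:Y\to\mathbb R^r$ be the constant value of $A(\dot\ell)$. The loop $\ell\cdot\phi$ has vertical speed $w(\ell)+\phi'$. Since differentiation is an automorphism of $V$, we obtain equivariant diffeomorphisms

$$LZ=Y\times V,\qquad L_NZ=Y\times V_N .$$

The map $Y\to LX$ is a principal bundle for $\mathbb T\times\mathbb Z^r$, where $(\theta,m)$ acts through the loop $t\mapsto\theta+mt$. With $a=\underline A$, we have

$$\mathrm{ev}_t^*A=a+\beta(t)+d\phi(t).$$

Here $\beta(t)$ is the restriction of $\mathrm{ev}_t^*A-a$ to $Y$. It is invariant and horizontal, so $\beta$ is a $V$-valued 1-form on $LX$. It follows that

$$\underline{A\wedge\hat A}=a\wedge\hat a+\langle\beta+d\phi,\hat\beta+d\hat\phi\rangle,\tag{5}$$

$$\sigma=w\cdot\hat a-\hat w\cdot a+\langle\phi',\hat\beta\rangle-\langle\hat\phi',\beta\rangle+d\langle\phi',\hat\phi\rangle.\tag{6}$$

Identify $\mathcal L$ with the pullback of $\mathcal L|_Y$ by parallel transport along the rays $s\mapsto(\ell,s\phi)$. Let $D_0$ be the operator on $\Omega(Y\times V,\mathcal L)$ defined like $D$, but with the connection and the 3-form pulled back from $Y$. It acts as $D$ in the $Y$ variables and as $\delta$ in the $V$ variables.

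**Lemma 1.** Put $G=e^{\kappa\langle d\phi,\hat\beta\rangle}$ and $\hat G=e^{\kappa\langle d\hat\phi,\beta\rangle}$. Then $G^{-1}DG=D_0$ and

$$\mathcal K=\hat G\,\mathcal K_Y\,\mathcal K_V\,G^{-1},$$

where

$$\mathcal K_Y=\mathcal P|_{Y\times_{LX}\hat Y}\;e^{-\kappa(a\wedge\hat a+\langle\beta,\hat\beta\rangle)},\qquad \mathcal K_V=e^{-\kappa(\langle\phi',\hat\phi\rangle+\langle d\phi,d\hat\phi\rangle)}.$$

*Proof.* Along the ray $s\mapsto(\ell,s\phi,\hat\ell,s\hat\phi)$ only the last term of (6) survives. Integrating (3) gives $\mathcal P=\mathcal P|_{Y\times_{LX}\hat Y}\,e^{-\kappa\langle\phi',\hat\phi\rangle}$. Together with (5), this is the factorization.

Restrict (4) to the invariant submanifold $\hat\phi=0$. This gives $\hat D_0\mathcal K_YG^{-1}=\mathcal K_YG^{-1}D$. Restricting (4) to $\phi=\hat\phi=0$ and pulling back gives $\hat D_0\mathcal K_Y=\mathcal K_YD_0$. Hence $D_0G^{-1}=G^{-1}D$ on $LZ\times_{LX}\hat Y$, and therefore on $LZ$. ∎

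Let $U\subset LX$ be a small connected open set. Choose sections $s,\hat s$ of $Y,\hat Y$ over $U$. They give fibre coordinates $v=(\theta,m)$ and $\hat v=(\hat\theta,\hat m)$, with $a=d\theta+s^*a$ and $w=m+s^*w$.

**Lemma 2.** There are unit frames $e,\hat e$ of $\mathcal L,\hat{\mathcal L}$ over $Y|_U,\hat Y|_U$ such that

$$\mathcal Pe=p\,\hat e,\qquad p=\epsilon(m,\hat m)\,e^{\kappa(\hat m\cdot\theta-m\cdot\hat\theta)},$$

where the $\epsilon(m,\hat m)$ are constants of modulus one. The connection form in the frame $e$ has coefficients affine in $m$ and independent of $\theta$. The dual statement holds for $\hat e$.

*Proof.* Choose a unit frame $e_0$ of $s^*\mathcal L$. For $\gamma\in U$ set

$$\hat e(\gamma,\hat v)=\mathcal P(\gamma,0,\hat v)e_0(\gamma),\qquad e(\gamma,v)=\mathcal P(\gamma,v,0)^{-1}\hat e(\gamma,0).$$

Then $p=1$ when $v=0$ or $\hat v=0$. If $\varpi,\hat\varpi$ are the connection forms, (3) and (6) give

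$$d\log p=\varpi-\hat\varpi-\kappa(w\cdot\hat a-\hat w\cdot a).$$

Setting $\hat v=0$ proves the claim about $\varpi$, and setting $v=0$ proves its dual. Now subtract these two specializations from the identity, and add the specialization $v=\hat v=0$. What remains is $d\log p=\kappa(\hat m\cdot d\theta-m\cdot d\hat\theta)$. ∎

## 4. The Hori integral

### 4.1. Schwartz forms

Call an $\mathcal L$-valued form on $Y\times V_N$ *rapidly decreasing* if it has the following property for every $U$ as above and every plot $O\to U$. Its coefficients on $O\times\mathbb T\times\mathbb Z^r\times V_N$ in the frame $e$, and all their derivatives, decay faster than every power of $|m|+|\phi|$, locally uniformly on $O\times\mathbb T$. Denote the space of these forms by $\mathcal S(Y\times V_N)$.

By Lemma 2 we may use covariant derivatives instead, so the frame plays no role. A change of section translates $(\theta,m)$ by a function on $U$, so the section plays no role either.

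This space is stable under $\Omega(LX)$. It is stable under rotations, and under averaging over them, because rotation by $\tau$ acts on fibre coordinates by $(\theta,m)\mapsto(\theta+\tau m,m)$ followed by a translation. It is stable under $D_0$ because the coefficients of $\varpi$, $K$ and $\underline H|_Y$ are at most affine in $(m,\phi)$. Here contraction with the base component of $K$ is computed on the larger plot obtained by rotating $O$.

Write

$$\phi(t)=\sqrt2\sum_{n\ge1}(x_n\cos2\pi nt-y_n\sin2\pi nt),\qquad x_n,y_n\in\mathbb R^r.$$

Orient $V_N$ by $\prod_{n,j}dx_n^j\wedge dy_n^j$, and $\mathbb T$ by $d\theta^1\cdots d\theta^r$. On $V$ we have

$$K=\sum_n2\pi n\,(x_n\cdot\partial_{y_n}-y_n\cdot\partial_{x_n}),\qquad\langle\phi',\hat\phi\rangle=\sum_n2\pi n\,(x_n\cdot\hat y_n-y_n\cdot\hat x_n).$$

The 1-form $\lambda_n=\pi(g(x_n,dy_n)-g(y_n,dx_n))$ is invariant. Define the *ground state* by

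$$\Psi=\prod_{n\ge1}\Psi_n,\qquad\Psi_n=e^{\delta\lambda_n}=\exp\Big(2\pi\, g(dx_n,dy_n)-2\pi^2n\,(|x_n|_g^2+|y_n|_g^2)\Big).$$

The sum of the exponents is built from continuous bilinear forms on $V$. So $\Psi$ is a smooth, even, invertible, invariant form with $\delta\Psi=0$. Put $\Psi_{>N}=\prod_{n>N}\Psi_n$. The **Schwartz forms** are the increasing union

$$\mathcal S=\bigcup_NG\,\Psi_{>N}\wedge\mathcal S(Y\times V_N).$$

By Lemma 1, $\mathcal S$ is stable under $D$, rotations and $\Omega(LX)$.

### 4.2. Three finite-dimensional transforms

**Odd variables.** Let $\psi_1,\dots,\psi_k$ be odd generators. Let $\mathsf B\nu$ be the coefficient of $\psi_1\cdots\psi_k$, written on the right, in $e^{-\kappa\sum\psi_j\hat\psi_j}\nu$. Then $\mathsf B$ sends a monomial of degree $d$ to $\pm\kappa^{k-d}$ times the complementary monomial, and

$$\mathsf B\,\partial_{\psi_j}=\kappa\hat\psi_j\mathsf B,\qquad\kappa\,\mathsf B\,\psi_j=\partial_{\hat\psi_j}\mathsf B.$$

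So $\hat{\mathsf B}\mathsf B$ commutes with all $\psi_j$ and $\partial_{\psi_j}$, and is a scalar. Evaluating on $\psi_1\cdots\psi_k$ gives

$$\hat{\mathsf B}\mathsf B=c_k:=(-1)^{k(k-1)/2}\kappa^k.$$

**Winding and momentum.** Put $\mathcal T_Y\eta=\int_{\mathbb T\times\mathbb Z^r}\mathcal K_Y\eta$. Expand $\eta$ in the monomials of $a^1,\dots,a^r$, with coefficients free of $d\theta$. Then $\mathcal T_Y$ applies $\mathsf B$ to the monomials, applies the integral operator with kernel $p$ to the coefficients, and multiplies by $e^{-\kappa\langle\beta,\hat\beta\rangle}$.

By Lemma 2, the operator with kernel $p$ acts by

$$e^{\kappa n\cdot\theta}\,\mathbf 1_{m=m_0}\longmapsto\epsilon(m_0,-n)\,e^{-\kappa m_0\cdot\hat\theta}\,\mathbf 1_{\hat m=-n}.\tag{7}$$

This exchanges the two lattice indices, up to signs and constant phases, independently of the point of $U$. So it preserves rapid decrease. It is unitary for the Haar probability measure on $\mathbb T$, and its inverse has kernel $p^{-1}$. Therefore

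$$\mathcal T_Y:\mathcal S(Y\times V_N)\xrightarrow{\ \cong\ }\mathcal S(\hat Y\times V_N),\qquad\hat{\mathcal T}_Y\mathcal T_Y=c_r.\tag{8}$$

**Oscillators.** Put $\mathcal F_N\eta=(N!)^r\int_{V_N}\mathcal K_V\eta$. This is a product of transforms, one for each plane $(x,y)=(x_n^j,y_n^j)$. Each factor is $n$ times the tensor product of $\mathsf B$, with $k=2$, and the Fourier transform with kernel $e^{-4\pi^2in(x\hat y-y\hat x)}$.

By Fourier inversion, the composite of such a factor with its dual is $n^2c_2(2\pi n)^{-2}=1$. So $\mathcal F_N$ preserves rapid decrease, and

$$\hat{\mathcal F}_N\mathcal F_N=1.\tag{9}$$

The transform of the $n$-th mode sends $\Psi_n$ exactly to $\hat\Psi_n$. To see this, use $g$-orthonormal coordinates and their duals, which changes neither the kernel nor the orientation. In each plane,

$$\int_{\mathbb R^2}e^{-2\pi^2n(x^2+y^2)}e^{-4\pi^2in(x\hat y-y\hat x)}\,dx\,dy=\frac{e^{-2\pi^2n(\hat x^2+\hat y^2)}}{2\pi n},$$

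$$\mathsf B(1+2\pi\,dx\,dy)=2\pi\,(1+2\pi\,d\hat x\,d\hat y).$$

The constants $n$, $(2\pi n)^{-1}$ and $2\pi$ multiply to $1$. This cancellation is the reason (2) converges.

### 4.3. Proof of Theorem A(2)

Let $\omega=G\Psi_{>N}\eta$ with $\eta\in\mathcal S(Y\times V_N)$. By Lemma 1 and the last computation, for $M\ge N$ the $M$-th term of (2) is

$$\hat G\,\hat\Psi_{N+1}\cdots\hat\Psi_M\wedge\mathcal T_Y\mathcal F_N\eta .$$

The finite product equals $\mathrm{pr}_M^*\hat\Psi_{>N}$. It converges to $\hat\Psi_{>N}$, since $\mathrm{pr}_M\to1$ uniformly on compact subsets of $V$. Hence the limit exists, and

$$\mathcal T(G\Psi_{>N}\eta)=\hat G\hat\Psi_{>N}\,\mathcal T_Y\mathcal F_N\eta.\tag{10}$$

The transforms in the $Y$ and $V_N$ variables commute, by Fubini's theorem and because $\dim V_N$ is even. So (8) and (9) give $\hat{\mathcal T}\mathcal T=c_r$, and symmetrically $\mathcal T\hat{\mathcal T}=c_r$.

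Each $L_MZ$ is rotation invariant. By (4) and the rules for fibre integration, each term of (2) is an equivariant $\Omega(LX)$-linear map of parity $r$ that intertwines $D$ and $\hat D$. These properties pass to the limit. ∎

### 4.4. Proof of Theorem A(3)

Let $f:S^1\to\mathbb R^r$ be a trigonometric polynomial. Let $\iota(f)$ be contraction with the vertical vector field on $LZ$ generated by $f$. Let $\varepsilon(f)$ be multiplication by $\kappa\int_0^1f(t)\cdot\mathrm{ev}_t^*A\,dt$. The *momentum* and *winding currents* are

$$P(f)=[D,\iota(f)]=[\nabla,\iota(f)]+\kappa\,(\iota(f)\underline H),$$

$$W(f)=[D,\varepsilon(f)]=\kappa\int_0^1f(t)\cdot\big(\mathrm{ev}_t^*F-A(\dot\ell(t))\big)\,dt.$$

The operators $\iota(f)$ and $\varepsilon(f)$ preserve $\mathcal S$: take $N\ge\deg f$ and use $\iota(f)G=\kappa\langle f,\hat\beta\rangle G$. The assertion of A(3) is

$$\mathcal T\iota(f)=\hat\varepsilon(f)\mathcal T,\quad\mathcal T\varepsilon(f)=\hat\iota(f)\mathcal T,\quad\mathcal TP(f)=\hat W(f)\mathcal T,\quad\mathcal TW(f)=\hat P(f)\mathcal T.$$

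The definition of $\mathcal K$ gives $\iota(f)\mathcal K=-\hat\varepsilon(f)\mathcal K$ and $\hat\iota(f)\mathcal K=\varepsilon(f)\mathcal K$. For $M\ge\deg f$, the field generated by $f$ is tangent to the fibres of $L_MZ$, so $\int\iota(f)(\mathcal K\omega)=0$. This proves the first identity. Moving $\hat\iota(f)$ under the integral proves the second. Taking commutators with the differentials gives the other two. ∎

### 4.5. Proof of Theorem A(4)

Give the fibres of $LZ\to LX$ the metric $2\pi\int_0^1g\,dt$. For $\gamma\in LX$, let $\|\omega\|_{\gamma,M}$ be the $L^2$ norm of the pullback of $\omega$ to the fibre of $L_MZ$ over $\gamma$. The *fibrewise $L^2$ norm* is

$$\|\omega\|_\gamma=\lim_M\ \|\omega\|_{\gamma,M}\big/\|\Psi\|_{L^2(V_M)}.$$

On a fibre we have $\beta=\hat\beta=0$ and $G=1$. So the ratio is eventually constant for $\omega\in\mathcal S$.

In $g$-orthonormal coordinates and their duals, all the odd generators have norm $|\kappa|^{-1/2}$. Its action on monomials then shows that $\mathsf B$ is a multiple of a unitary. Hence $\mathcal F_N$ is also a multiple of a unitary. Since it maps ground state to ground state, it multiplies norms by $\|\hat\Psi\|_{L^2(\hat V_N)}/\|\Psi\|_{L^2(V_N)}$.

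In $\mathcal T_Y$, the factor $\mathsf B$ sends $d\theta^1\cdots d\theta^r$ to $1$, so it multiplies squared norms by $(2\pi)^r\det g$. The operator (7) multiplies squared Riemannian $L^2$ norms by the ratio of the volumes of the two tori, which is $1/\det g$. By (10), $\|\mathcal T\omega\|_\gamma=(2\pi)^{r/2}\|\omega\|_\gamma$. ∎

## 5. Density and homotopies

In §§5–6 we use $G$ to identify $(C,D)$ with $(\Omega(Y\times V,\mathcal L),D_0)$, and we omit $G$ and the subscript $0$.

Let $E_N$ consist of the products of $\Psi$ with polynomials of total degree at most $N$ in the variables $x_n,y_n,dx_n,dy_n$, $n\le N$. This finite-dimensional space is stable under $\delta$ and rotations. Define

$$\mathcal S^{\le N}=E_N\otimes\big\{\eta\in\mathcal S(Y):\ \operatorname{supp}\eta\subset\{|w|\le N\},\ \ \operatorname{supp}\mathcal T_Y\eta\subset\{|\hat w|\le N\}\big\}.$$

By (7), the last condition bounds the Fourier modes of $\eta$ along $\mathbb T$, that is, its momentum. The space $\mathcal S^{\le N}$ is stable under $D$, rotations and $\Omega(LX)$.

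The transform $\mathcal F_N$ turns multiplication by one of the variables above into a derivative or a contraction. These raise the degree of the polynomial multiplying $\hat\Psi$ by at most one. Using (10) and symmetry, we get

$$\mathcal T(E_N\otimes\mathcal S(Y))=\hat E_N\otimes\mathcal S(\hat Y),\qquad\mathcal T\mathcal S^{\le N}=\hat{\mathcal S}^{\le N}.\tag{11}$$

**Lemma 3.** The union of the $\mathcal S^{\le N}$ is dense in $C$.

*Proof.* Write an element of $C$ as $\Psi\omega$. Since $\mathrm{pr}_N^*\omega\to\omega$, we may assume that $\omega$ comes from $Y\times V_N$.

Cut $\omega$ off in $V_N$, convolve in $V_N$ with a narrow Gaussian, and replace the Gaussian by a Taylor polynomial of high degree. This approximates $\omega$ by polynomial forms on $V_N$ with coefficients $\eta\in\Omega(Y,\mathcal L)$.

Let $\rho$ be a bump function on $\mathbb R^r$ equal to $1$ near $0$. Then $\rho(w/j)\eta\to\eta$ as $j\to\infty$. So we may assume that $w$ is bounded on the support of $\eta$, and hence that $\eta\in\mathcal S(Y)$. Finally, $\mathcal T_Y^{-1}\rho(\hat w/j)\mathcal T_Y\eta\to\eta$. By (7), this last operator is a Fourier multiplier on each $\mathbb T$-orbit, so it preserves the bound on $w$. ∎

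We need closed cutoff forms. For an invariant real 1-form $\nu$ and $\rho\in C^\infty(\mathbb R)$, put

$$\rho(-\delta\nu)=\sum_{j\ge0}\frac{1}{j!}\,\rho^{(j)}(\iota_K\nu)\,(-d\nu)^j.\tag{12}$$

This form is invariant, $\delta$-closed by the chain rule, and multiplicative in $\rho$.

**Lemma 4.** For each $N\ge0$ there are continuous equivariant operators $\Theta_N$ (even) and $h_N$ (odd) on $C$, graded-commuting with $\Omega(LX)$, such that

$$1-\Theta_N=[D,h_N],\qquad\Theta_NC\subset E_N\otimes\mathcal S(Y),\qquad h_N\mathcal S\subset\mathcal S,\qquad h_N\mathcal S^{\le N}=0.$$

*Proof.* Let $j_s(\ell,\phi)=(\ell,s\phi)$, and set

$$\Pi_N\omega=\Psi\sum_{d\le N}\frac1{d!}\,\partial_s^d\big|_{s=0}\,j_s^*\,\mathrm{pr}_N^*(\Psi^{-1}\omega).$$

This is an equivariant projection onto $E_N\otimes\Omega(Y,\mathcal L)$. It commutes with $D$ and satisfies $\Pi_0\Pi_N=\Pi_0$.

Let $k$ be the radial homotopy operator of the Poincaré lemma in $V$. It anticommutes with $\iota_K$, since the $j_s$ are equivariant, and it graded-commutes with forms from $Y$. Hence $k'=\Psi k\Psi^{-1}$ satisfies $[D,k']=1-\Pi_0$. It follows that

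$$[D,k'(1-\Pi_N)]=1-\Pi_N.$$

The operator $k'$ preserves $\mathcal S$. Indeed, $k'(\Psi_{>M}\eta)$ is $\Psi_{>M}$ times a form on $Y\times V_M$. The coefficients of that form, and their derivatives, are finite sums of integrals

$$\int_0^1b(s,\phi)\,e^{-(1-s^2)q(\phi)}\,\xi(\ell,s\phi)\,ds.$$

Here $b$ is a polynomial, $q$ is a positive definite quadratic form, and $\xi$ is rapidly decreasing. The exponential gives decay in $\phi$ for $s\le\frac12$, and $\xi$ gives it for $s\ge\frac12$. Decay in $m$ comes from $\xi$.

Next take $\nu=w\cdot a$ on $Y$, so that $\iota_K\nu=|w|^2$. Choose $\rho$ equal to $1$ on $(-\infty,N^2+\frac14]$ and to $0$ on $[N^2+\frac12,\infty)$. Put $\rho_1(s)=(1-\rho(s))/s$ and

$$\chi=\rho(-\delta\nu),\qquad\mu=-\nu\,\rho_1(-\delta\nu).$$

Then $\delta\mu=1-\chi$. Multiplication by $\chi$ maps $\Omega(Y,\mathcal L)$ into $\mathcal S(Y)$. The form $\mu$ vanishes near $\{|w|\le N\}$. In each degree, its coefficients and their derivatives grow polynomially in $m$, so $\mu$ preserves $\mathcal S$. The operators

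$$\Theta_N=\chi\Pi_N,\qquad h_N=k'(1-\Pi_N)+\mu\Pi_N$$

have the stated properties. ∎

**Proof of Theorem A(1) and A(5).** Stability was shown in §4.1, and density is Lemma 3. By Lemma 4, $\Theta_0:C\to\mathcal S$ is a homotopy inverse of the inclusion. This proves A(1).

Let $i,\hat i$ be the inclusions of the constant loops. The classical Hori map is

$$\mathcal T_{\rm cl}\,\alpha=\int_{Z\times_X\hat Z/\hat Z}e^{-\kappa A\wedge\hat A}\alpha.$$

By (10), $\mathcal T\Theta_0\omega=\hat\Psi\,\mathcal T_Y(\chi\,\omega|_Y)$. Over the constant loops of $X$ we have $Y=Z\times\mathbb Z^r$ and $w=m$. There $\chi$ equals $1$ for $m=0$ and vanishes otherwise. Since $\mathcal K=e^{-\kappa A\wedge\hat A}$ on constant loops,

$$\hat i^*\mathcal T\Theta_0=\mathcal T_{\rm cl}\,i^*.$$

As $\Theta_0$ is homotopic to the identity on $\mathcal S$, this proves A(5). ∎

## 6. Proof of Theorem B

The map $\mathcal T\Theta_N$ is a homotopy equivalence of the full complexes. We show that its failure to be an isomorphism can be absorbed by a contractible summand common to both.

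### 6.1. Modules and cones

A *module* is a $\mathbb Z/2$-graded Hausdorff topological vector space with a left $\Omega(LX)$-action, a compatible circle action, and an odd equivariant operator $D$. All of these act by continuous operators. We require that $[D,\alpha]=\delta\alpha$ for $\alpha\in\Omega(LX)$, and that $-D^2$ generate the circle action. Both $C$ and $\hat C$ are modules.

A *weak morphism* is an even, continuous, equivariant, $\Omega(LX)$-linear map. A *morphism* is a weak morphism commuting with $D$. *Homotopies* are odd, continuous and equivariant, and graded-commute with $\Omega(LX)$. All these maps commute with $D^2$.

Write $M\prec M'$ if $M$ is a retract of $M'$ by morphisms, and hence a direct summand. Write $M\prec_wM'$ if it is a retract by weak morphisms. Let $M[1]$ be $M$ with parity reversed and with the same operators. Let $M^{\mathbb N}$ be the countable product.

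The *cone* $cM$ consists of pairs $(\xi,\zeta)\in M\times M$, of parity $|\xi|=|\zeta|+1$, with

$$D(\xi,\zeta)=(D\xi,\ \xi-D\zeta),\qquad\alpha(\xi,\zeta)=(\alpha\xi,\ (-1)^{|\alpha|}\alpha\zeta).$$

Direct substitution gives three facts.

- **(c1)** The homotopy $(\xi,\zeta)\mapsto(\zeta,0)$ contracts $cM$. The map $(\xi,\zeta)\mapsto(\xi,(-1)^{|\zeta|}\zeta)$ is a weak isomorphism $cM\to M\oplus M[1]$.
- **(c2)** The projection $(\xi,\zeta)\mapsto\xi$ is a morphism. For a homotopy $h$ on $M$, so is $\tilde h:\xi\mapsto([D,h]\xi,h\xi)$. In particular $M\prec cM$ if $M$ is contractible.
- **(c3)** A weak morphism $\varphi$ induces, functorially, the morphism of cones $(\xi,\zeta)\mapsto(\varphi\xi+[D,\varphi]\zeta,\varphi\zeta)$. So $M\prec_wM'$ implies $cM\prec cM'$.

Put

$$\mathcal M=(C\oplus C[1]\oplus\hat C\oplus\hat C[1])^{\mathbb N},\qquad\mathcal J=c\mathcal M.$$

Then $\mathcal J$ is contractible, and $\mathcal J\cong\mathcal J[1]\cong\mathcal J^{\mathbb N}\cong\mathcal J\oplus\mathcal J$.

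**Lemma 5.** If $Q$ is contractible and $Q\prec_w\mathcal M$, then $Q\oplus\mathcal J\cong\mathcal J$.

*Proof.* By (c2) and (c3), $Q\prec cQ\prec\mathcal J$. Write $\mathcal J\cong Q\oplus Q'$. Then

$$\mathcal J\cong Q^{\mathbb N}\oplus Q'^{\,\mathbb N}\cong Q\oplus Q^{\mathbb N}\oplus Q'^{\,\mathbb N}\cong Q\oplus\mathcal J.\qquad∎$$

### 6.2. The common summand

**Lemma 6.** For every $N$ there is a decomposition of modules $C\cong C_0\oplus\mathcal J$ with $\mathcal S^{\le N}\subset C_0$. The same holds for $\hat C$.

*Proof.* **Step 1: splitting off a free circle.** Put $z=x_1^1+iy_1^1$ and write $V=\mathbb C\times V'$. Listing the Fourier coordinates in order identifies each of $V$, $V'$ and $\mathbb R\times V$ with the Fréchet space of rapidly decreasing real sequences. Fix a linear isomorphism $J:V\to V'$.

Let $\Sigma=\{|z|=1\}\subset Y\times V$. The map

$$S^1\times Y\times V\to\Sigma,\qquad(\tau,\ell,\phi)\mapsto\big(\ell,\ e^{2\pi i\tau},\ \tau\cdot J((-\tau)\cdot\phi)\big)$$

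is a diffeomorphism over $Y$, equivariant for the diagonal action. It identifies $\Omega(\Sigma,\mathcal L)$ with the module $C^\circ=\Omega(S^1\times Y\times V,\mathcal L)$.

Apply (12) to $\nu=(x_1^1dy_1^1-y_1^1dx_1^1)/2\pi$, for which $\iota_K\nu=|z|^2$. We get an invariant $\delta$-closed form $\chi'$ that equals $1$ near $\Sigma$ and vanishes near $z=0$. Let $\varrho:\{z\ne0\}\to\Sigma$ be the radial retraction in $z$. The maps

$$\alpha\mapsto\chi'\varrho^*\alpha,\qquad\omega\mapsto\big((1-\Pi_N)\omega\big)\big|_\Sigma$$

are morphisms. The second is left inverse to the first, because $\Pi_N$ kills forms that vanish near $\phi=0$. Thus $C^\circ\prec C$, by a retraction that kills $\mathcal S^{\le N}$.

**Step 2: retractions ignoring $D$ and rotations.** In this step maps are only required to be even, continuous and $\Omega(LX)$-linear. Identify $V$ with $\mathbb R\times V$, and let $s$ be the coordinate on $\mathbb R$.

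- $C^{\mathbb N}$ is a retract of $C$. Send $(\omega_j)$ to $\sum_j\rho(s-j)\omega_j$, where $\rho$ is supported in $(-\frac12,\frac12)$ and $\rho(0)=1$. Recover $\omega_j$ by restricting to $s=j$.
- $C[1]$ is a retract of $C$. Send $\omega$ to $\omega\wedge ds$. Recover it as the coefficient of $ds$ at $s=0$.
- $\hat C$ is a retract of $C^{\mathbb N}$, as we now show.

The manifold $LX$ is separable, metrizable and modelled on nuclear Fréchet spaces. Every open cover of it therefore has a subordinate smooth partition of unity [KM, §§16, 42]. Choose countably many open sets $U_j$ as in Lemma 2, and a locally finite family of smooth functions $\rho_j$ with $\operatorname{supp}\rho_j\subset U_j$ and $\sum\rho_j^2=1$.

Over $U_j$, both loop spaces are $U_j\times\mathbb T\times\mathbb Z^r\times V$, and both line bundles are trivialized. Let $\vartheta_j$ be the resulting identification of forms. The maps $\omega\mapsto(\rho_j\vartheta_j\omega)_j$ and $(\omega_j)\mapsto\sum\rho_j\vartheta_j^{-1}\omega_j$ give the third retraction.

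Combining the three retractions, we obtain maps $\mathsf i:\mathcal M\to C$ and $\mathsf q:C\to\mathcal M$ with $\mathsf q\mathsf i=1$. They are built from smooth pullbacks, multiplications, contractions and locally finite sums. So they also act continuously on smooth families of forms.

**Step 3: restoring equivariance.** Let $R_\tau$ denote the action of $\tau\in S^1$ on forms by pullback. Dropping the terms containing $d\tau$ turns $\omega\in C^\circ$ into a smooth family $\omega(\tau)\in C$. Rotation by $t$ replaces this family by $R_t\,\omega(\tau+t)$. Define $\mathsf I:\mathcal M\to C^\circ$, with values free of $d\tau$, and $\mathsf Q:C^\circ\to\mathcal M$ by

$$(\mathsf I\xi)(\tau)=R_{-\tau}\,\mathsf i\,R_\tau\xi,\qquad\mathsf Q\omega=\int_0^1R_{-\tau}\,\mathsf q\,R_\tau\,\omega(\tau)\,d\tau.$$

These maps are equivariant, continuous and $\Omega(LX)$-linear, and $\mathsf Q\mathsf I=1$. Hence $\mathcal M\prec_wC^\circ\prec C$. Since $\mathcal M\cong\mathcal M[1]$, we also have $\mathcal M\prec_wC[1]$.

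**Step 4: restoring the differential.** Averaging over the factor $S^1$ alone is a morphism that retracts $C^\circ$ onto $C\oplus C\wedge d\tau$. Since $\delta(d\tau)=-1$, the map

$$(\xi,\zeta)\mapsto(-1)^{\deg\zeta}\zeta-\xi\wedge d\tau$$

identifies $c(C[1])$ with this submodule. By (c3) and Step 3,

$$\mathcal J=c\mathcal M\prec c(C[1])\prec C^\circ\prec C.$$

By Step 1, the composite retraction kills $\mathcal S^{\le N}$. Let $C_0$ be its kernel. The definition of $\mathcal J$ is symmetric in $Z$ and $\hat Z$, so the same proof applies to $\hat C$. ∎

### 6.3. Construction of $\Phi_N$

Put $C'=\hat C[r]$ and define

$$\varphi=\mathcal T\Theta_N:C\to C',\qquad\varphi'=\mathcal T^{-1}\hat\Theta_N:C'\to C,\qquad h=h_N+\mathcal T^{-1}\hat h_N\mathcal T\Theta_N.$$

These maps are continuous. Indeed, by (11), $\mathcal T^{\pm1}$ is applied only on $E_N\otimes\mathcal S(Y)$ and on its dual counterpart, where $\hat h_N$ is multiplication by $\hat\mu$. Multiplication by $\chi$ is continuous into $\mathcal S(Y)$ with the seminorms of rapid decrease. The operators $\mathcal T_Y^{\pm1}$ and $\hat\mu$ are continuous for those seminorms, which dominate the seminorms given by plots.

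By Lemma 4,

$$1-\varphi'\varphi=[D,h].$$

By symmetry $\varphi\varphi'$ is also homotopic to the identity, so $\varphi$ is a homotopy equivalence. On $\mathcal S^{\le N}$, Lemma 4 and (11) give $\varphi=\mathcal T$ and $h=[D,h]=0$.

Consider the morphism

$$(\varphi,\tilde h):C\to C'\oplus cC.$$

It has the left inverse $(\omega,(\xi,\zeta))\mapsto\varphi'\omega+\xi$. So it extends to an isomorphism $C\oplus Q\cong C'\oplus cC$, where $Q$ is the kernel of the left inverse. It is also a homotopy equivalence, because $\varphi$ is one and $cC$ is contractible. Hence $Q$ is contractible.

By (c1), both $Q$ and $cC$ are weak retracts of $\mathcal M$. Define $\Phi_N$ as the composite

$$C\cong C\oplus\mathcal J\cong C\oplus Q\oplus\mathcal J\cong C'\oplus cC\oplus\mathcal J\cong C'\oplus\mathcal J\cong C'.$$

The first and last isomorphisms come from Lemma 6 and $\mathcal J\cong\mathcal J\oplus\mathcal J$. They are the identity on $C_0$ and on $\hat C_0$, respectively. The second and fourth come from Lemma 5 and are the identity on the first summand.

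An element $\omega\in\mathcal S^{\le N}$ is sent successively to

$$(\omega,0),\quad(\omega,0,0),\quad(\mathcal T\omega,0,0),\quad(\mathcal T\omega,0),\quad\mathcal T\omega.$$

So $\Phi_N=\mathcal T$ on $\mathcal S^{\le N}$. All the summands that were added, removed or rearranged are contractible, so $\Phi_N$ is homotopic to $\varphi$. On $\mathcal S$, the operator $\mathcal Th_N$ is a homotopy between $\varphi$ and $\mathcal T$. Taking rotation invariants gives the isomorphism of the complexes (1). ∎

## 7. Proof of Theorem C

Let $f$ be the constant loop at the first basis vector of $\mathbb R^r$. The *total winding* and *total momentum* in this direction are the rotation invariant operators

$$W=W(f)=\kappa(\underline{F^1}-w^1),\qquad\hat P=\hat P(f).$$

Fix $\hat z\in\hat Z$ and regard its $\mathbb T$-orbit as a set of constant loops. For $m\in\mathbb Z$ define a continuous functional on $\hat C^{S^1}$ by

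$$\Lambda_m\omega=\int_{\mathbb T}e^{\kappa m\theta^1}\,\omega_{[0]}(\hat z\cdot\theta)\,d\theta,$$

where $\omega_{[0]}$ is the component of degree zero. These functionals have three properties.

- Each $\Lambda_m$ is nonzero. Any smooth function on the orbit extends to a section of $\hat{\mathcal L}$, using a local trivialization and a bump function on $LX$. Averaging over rotations does not change its values on the orbit.
- $\Lambda_m(\hat P+\kappa m)=0$, because $\hat P$ acts on the degree zero component along the orbit as $\partial/\partial\theta^1$.
- For each $\omega$, $\Lambda_m\omega\to0$ as $|m|\to\infty$, by the Riemann–Lebesgue lemma.

Let $S:C^{S^1}\to\hat C^{S^1}$ be any linear map with $SW=\hat PS$. We do not assume that it is continuous. If its image is dense, then for each $m$ there is $\omega_m\in C^{S^1}$ with $\Lambda_mS\omega_m=1$.

Choose $\rho$ supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. The locally finite sum

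$$\omega=\sum_m\rho(w^1-m)\,\omega_m$$

lies in $C^{S^1}$. The form $\omega-\omega_m$ vanishes near $\{w^1=m\}$. Off that set, $W+\kappa m=\kappa(m-w^1+\underline{F^1})$ is invertible, by a geometric series in form degree. Hence $\omega-\omega_m=(W+\kappa m)\xi_m$ for some $\xi_m\in C^{S^1}$. Therefore

$$\Lambda_mS\omega=1+\Lambda_m(\hat P+\kappa m)S\xi_m=1\quad\text{for every }m.$$

This contradicts the third property and proves the first assertion.

Finally, $\mathcal S^{S^1}$ is dense in $C^{S^1}$, by Lemma 3 and averaging. A continuous extension $S$ of $\mathcal T$ would therefore satisfy $SW=\hat PS$, by Theorem A(3). Its image would contain the dense subspace $\hat{\mathcal S}^{S^1}$, which we have just shown to be impossible. ∎
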